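\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\begin{document}
\title{Infinite planar matroids on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Whitney's planarity criterion to infinite matroids. A countable matroid is graphic and cographic if and only if it can be drawn on the sphere together with its dual, with all circuits and all cocircuits appearing as simple closed curves. This covers every 3-connected planar matroid, and answers a question from Bowler's list of open problems.
\end{abstract}

\section{Introduction}

By a theorem of Whitney \cite{Whitney}, a finite matroid is graphic and cographic precisely when it comes from a plane graph. Its circuits and cocircuits can then be seen in a single picture, as the cycles of that graph and of its geometric dual. Since the axioms of Bruhn et al \cite{axioms} give infinite matroids a duality, one can ask for such a picture in the infinite case too.

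A matroid is \emph{tame} if all intersections of circuits with cocircuits are finite. It is \emph{graphic} if it is tame and all its finite minors are graphic, and \emph{planar} if both it and its dual are graphic. Infinite planar matroids carry much more information than their finite minors do. This is shown by the following construction of Bowler and Carmesin, which they extended to general trees of matroids in \cite{trees}.

\begin{thm}[\cite{det,trees}]\label{psi}
If $\Psi$ is a Borel set of ends of a locally finite graph, then the topological circles whose ends all lie in $\Psi$ give the circuits of a matroid.
\end{thm}

Allowing more general sets $\Psi$, they obtained $2^{2^{\aleph_0}}$ non-isomorphic countable planar matroids \cite{det}. So any geometric description of planar matroids has to record, at each point at infinity, whether that point is available to circuits or to cocircuits.

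Planar duality is understood for finitely separable graphs, by work of Bruhn and Diestel \cite{BD} and of Diestel and Pott \cite{DP}, and for graph-like continua, by work of Christian, Richter and Rooney \cite{CRR}. These results start from a graph or a compact space with plenty of finite cuts. For an abstract planar matroid $M$, Bowler, Carmesin and Christian \cite{BCC} construct one topological space representing $M$ and another representing $M^*$, but these are not placed in a common surface. Problem 3.3 of \cite{problems} asks whether 3-connected planar matroids have a natural representation in the plane, and deliberately leaves its form open. In this paper we give such a representation.

A \emph{painting} of the sphere consists of a set of red points, a set of blue points and a set of points called \emph{edges}. Near each edge it looks like a chessboard near a common corner of four squares. A \emph{red curve} is a simple closed curve which uses only red points and edges, and which passes through each of its edges from one red square to the other. \emph{Blue curves} are defined in the same way. The painting \emph{represents} a matroid if the circuits are the minimal nonempty edge sets of red curves and the cocircuits are the minimal nonempty edge sets of blue curves. For a finite plane graph, we get such a painting by colouring the faces of the medial graph.

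\begin{thm}\label{main}
A matroid is represented by a painting of the sphere if and only if it is countable and planar.
\end{thm}

We do not assume that the matroid has any finite circuits, finite cocircuits or nontrivial separations of finite order. For 3-connected matroids countability is automatic, and we obtain a theorem of Kuratowski type.

\begin{cor}\label{kur}
For a 3-connected matroid $M$ of any cardinality, the following are equivalent.
\begin{enumerate}
\item $M$ is represented by a painting of the sphere.
\item $M$ and $M^*$ are graphic.
\item $M$ is tame and has none of $U_{2,4}$, $F_7$, $M(K_5)$, $M(K_{3,3})$ or their duals as a minor.
\end{enumerate}
\end{cor}

A painting represents a matroid exactly when a version of the game of Hex, played on its edges, can never end in a draw (Lemma \ref{hex}). So Theorem \ref{main} identifies the countable planar matroids with the matroids of these boards.

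The proof also gives a normal form. A connected countable planar matroid is determined by two systems of disjoint chords, one in each hemisphere, together with a subset $\Psi$ of the equator. The equator takes the place of the space of ends in Theorem \ref{psi}.

There are two things we do not prove. The vertices and faces of our pictures may be regions, and we do not claim that they can all be shrunk to points. Nor do we give a general sufficient condition on $\Psi$, like that in Theorem \ref{psi}, for draws to be impossible.

The chord diagrams we use are the infinite version of those of de Fraysseix \cite{dF}. Collapsing two systems of chords and appealing to Moore's theorem is a method familiar from the mating of Julia sets \cite{Milnor}. The main difficulty is to show that circuits and cocircuits never need the same limit point, even after the collapse. For the ends of a locally finite graph, a statement of this kind was proved in \cite{ubiquity}.

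The paper is arranged as follows. Section \ref{prelims} collects the results we rely on, and Section \ref{paintings} contains the easy implication of Theorem \ref{main}. In Section \ref{linking} we show that a circuit cannot be infinitely linked to a cocircuit. We use this in Section \ref{diagrams} to find a good chord diagram, which we turn into a painting in Section \ref{collapse}. The curves are found in Section \ref{curves}.

\section{Preliminaries}\label{prelims}

Our terminology for matroids follows \cite{Oxley,axioms}. We use the following facts, which can be found in \cite[Section 2]{det}, together with their duals.
\begin{itemize}
\item A set is a union of circuits if and only if it meets no cocircuit exactly once.
\item For distinct elements $e,f$ of a circuit $K$, some cocircuit meets $K$ in precisely $\{e,f\}$.
\item Each circuit of $M/P\sm Q$ can be extended to a circuit of $M$ by adding elements of $P$.
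\end{itemize}

The class of planar matroids is closed under duality and minors. In a tame matroid with no $U_{2,4}$-minor, and so in any planar matroid, circuits and cocircuits have even intersections \cite{excluded}. We write $+$ and $\sum$ for symmetric difference. A \emph{cycle} is a finite sum of circuits and a \emph{cocycle} is a finite sum of cocircuits. In a planar matroid cycles meet cocycles evenly, so cycles are unions of circuits and cocycles are unions of cocircuits.

Let $X$ be a base of a planar matroid $M$ on $E$, and let $Y=E\sm X$. We denote the fundamental circuit of $y\in Y$ by $C_y$ and the fundamental cocircuit of $x\in X$ by $D_x$. The \emph{fundamental graph} $G$ is the bipartite graph on $E$ in which $x\in X$ and $y\in Y$ are adjacent if $x\in C_y$, or equivalently if $y\in D_x$. Since any cycle $C$ meets $D_x$ evenly,
\begin{equation}\label{parity}
x\in C \iff x\text{ has an odd number of neighbours in }C\cap Y,
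\end{equation}
and this number is always finite. For $F\se E$, the minor $M[F]=M/(X\sm F)\sm(Y\sm F)$ has the base $X\cap F$, with fundamental graph $G[F]$. If $M$ is connected then so is $G$ \cite[Section 2]{BCC}. We call a subset of $E$ \emph{connected} if it is connected in $G$. Two subsets are \emph{anticomplete} if they are disjoint and no edge of $G$ joins them.

\begin{thm}[\cite{det}]\label{orth}
Let $\mathcal C$ and $\mathcal D$ be sets of subsets of a countable set $E$ such that $|C\cap D|$ is finite and different from $1$ for all $C\in\mathcal C$ and $D\in\mathcal D$. Suppose also that
\begin{itemize}
\item[(O2)] whenever $E=P\,\dot\cup\,Q\,\dot\cup\,\{e\}$, there is $C\in\mathcal C$ with $e\in C\se P+e$ or $D\in\mathcal D$ with $e\in D\se Q+e$.
\end{itemize}
Then the minimal nonempty members of $\mathcal C$ and $\mathcal D$ are the circuits and cocircuits of a matroid.
\end{thm}

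\begin{thm}[\cite{BCC}]\label{countable}
All circuits of a 3-connected graphic matroid are countable.
\end{thm}

We also need some classical topology, for which see \cite{Kuratowski,Whyburn}. A \emph{Peano continuum} is a compact, connected and locally connected metric space, possibly a single point.
\begin{itemize}
\item[(T1)] (Moore \cite{Moore}) Suppose that a closed equivalence relation on the sphere has more than one class, and that all classes are connected and have connected complements. Then the quotient is a sphere. Preimages of connected sets under the quotient map are connected.
\item[(T2)] If a compact subset of the sphere separates two points, then one of its components does. If a Peano continuum separates them, then some simple closed curve in it does.
\item[(T3)] (Sierpi\'nski) A metric continuum is a Peano continuum if and only if, for each $\varepsilon>0$, it is a finite union of connected sets of diameter less than $\varepsilon$.
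\end{itemize}

\begin{lem}\label{peano}
Let $A$ be a compact metric space and let $T\se A$ be compact and totally disconnected. Suppose that $A$ is the union of a family of Peano continua which all meet $T$, and that for each $\delta>0$ only finitely many of these have diameter at least $\delta$. Then every component of $A$ is a Peano continuum.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, partition $T$ into finitely many compact sets $T_i$ of diameter less than $\varepsilon$. Choose $\delta<\varepsilon$ such that their mutual distances exceed $2\delta$. Let $A_i$ be the union of $T_i$ with the members of diameter less than $\delta$ that meet it. The $A_i$ are compact, disjoint and of diameter less than $3\varepsilon$. The union $A'$ of the remaining members is a union of finitely many continua of diameter less than $\varepsilon$. Enlarge each of these continua by all components of the $A_i$ that meet it. This gives finitely many connected sets of diameter less than $7\varepsilon$.

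A component of some $A_i$ which avoids $A'$ lies in a clopen subset of $A_i$ avoiding $A'$. That subset is clopen in $A$, so the component is a component of $A$. Hence each component of $A$ either has diameter less than $3\varepsilon$ or is a union of some of the enlarged sets. Now apply (T3).
\end{proof}

\section{Paintings of the sphere}\label{paintings}

\begin{dfn}
A \emph{painting} is a triple $(R,B,E)$ of disjoint subsets of the sphere with the following property. Each $e\in E$ has an open neighbourhood $O_e$ and a homeomorphism $O_e\to\mathbb R^2$ under which $E$, $R$ and $B$ correspond to the origin, to $\{(\xi,\eta)\mid\xi\eta>0\}$ and to $\{(\xi,\eta)\mid\xi\eta<0\}$ respectively. Fixing these, we speak of the two \emph{red quadrants} and the two \emph{blue quadrants} at $e$.

A \emph{red curve} is a simple closed curve $J\se R\cup E$ that passes through each point of its \emph{edge set} $J\cap E$ from one red quadrant to the other. \emph{Blue curves} are defined symmetrically.
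\end{dfn}

As $E$ is discrete, it is countable. By the Jordan curve theorem, a simple closed curve in $R\cup E$ separates the blue quadrants at $e$ if and only if it passes through $e$ from one red quadrant to the other. The same holds with the colours exchanged.

\begin{lem}\label{hex}
Any red curve meets any blue curve in a finite even number of points. A painting represents a matroid if and only if the edge sets of its red and blue curves satisfy (O2).
\end{lem}

\begin{proof}
The intersection is a compact subset of the discrete set $E$, so it is finite. At each of its points the blue curve changes sides of the red one, so it is even. The second statement follows from Theorem \ref{orth}, since every matroid satisfies (O2).
\end{proof}

\begin{lem}\label{easy}
Any matroid $M$ represented by a painting is planar.
\end{lem}

\begin{proof}
By Lemma \ref{hex}, circuits and cocircuits of $M$ have even intersections. So $M$ is tame, and any finite minor $N=M/P\sm Q$ is binary. Define a finite graph $\Gamma$ with edge set $E(N)$ by taking the endvertices of $e$ to be the path components of $R\cup P$ that include the red quadrants at $e$.

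Each circuit of $N$ is the trace on $E(N)$ of a red curve avoiding $Q$, so it is the edge set of a closed trail in $\Gamma$. Each cocircuit of $N$ is the trace of a blue curve avoiding $P$. Every vertex of $\Gamma$ lies on one side of that curve, and the cocircuit is the resulting cut of $\Gamma$. Thus the cycle and cocycle spaces of $N$ are included in those of $\Gamma$. Comparing dimensions gives $N=M(\Gamma)$. By symmetry, $N^*$ is graphic too.
\end{proof}

\section{Linking circuits to cocircuits}\label{linking}

From now until the proof of Theorem \ref{main} we fix a connected countable planar matroid $M$ on $E$, a base $X$ with complement $Y$, and the fundamental graph $G$. Dualising exchanges $X$ with $Y$ and leaves $G$ unchanged.

\begin{lem}\label{rank}
Let $K$ be a circuit, $D$ a cocircuit and $P\se E\sm(K\cup D)$. Consider the bilinear form
\[
\langle C,D'\rangle=|C\cap D'\cap D| \bmod 2
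\]
between cycles $C\se K\cup D\cup P$ and cocycles $D'$ disjoint from $P$. This form has finite rank.
\end{lem}

\begin{proof}
Take a base $Z_0$ of $K\sm D$ and extend it to a base $Z_1$ of $(K\sm D)\cup P$. Extend this to a base of the hyperplane $E\sm D$, and add some $d_0\in D$. We obtain a base $Z$ of $M$ for which $D$ is the fundamental cocircuit of $d_0$. In this proof, fundamental circuits and cocircuits refer to $Z$. For $e\in E$, let $u(e)$ be the set of elements of $Z$ whose fundamental cocircuit contains $e$.

Given $C$ and $D'$ as in the statement, let $u=\sum_{d\in C\cap D}u(d)$. Since $D'$ meets fundamental circuits evenly, $\langle C,D'\rangle\equiv|u\cap D'|$. The fundamental cocircuit of an element of $Z\sm Z_1$ avoids $C\sm D$, which is spanned by $Z_1$, and so it meets $C\cap D$ evenly. Hence $u\se Z_1$. As $D'$ avoids $Z_1\sm Z_0\se P$, we get $\langle C,D'\rangle\equiv|u\cap Z_0\cap D'|$. It therefore suffices to show that there are only finitely many sets $u(d)\cap Z_0$ with $d\in D$.

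Suppose not. Then there are distinct $d_1,d_2,\ldots\in D\sm(K\cup\{d_0\})$ for which the sets $u(d_j)\cap Z_0$ converge pointwise to a set $u_\infty$ different from all of them. Passing to a subsequence, we find $k_1,k_2,\ldots\in Z_0$ such that $u(d_i)$ differs from $u_\infty$ at $k_i$, whereas $u(d_j)$ agrees with $u_\infty$ at $k_i$ for $j>i$. The $k_i$ are distinct. We may assume that $A=\{k_1,k_2,\ldots\}$ is included in $u_\infty$ or disjoint from it. The fundamental cocircuit of each $k_i$ meets the finite set $K\sm Z$, so we may also assume that they all contain the same $z\in K\sm Z$.

Let $N$ be the minor on $A\cup\{z,d_0\}\cup\{d_j\mid j\geq2\}$ obtained by contracting the other elements of $Z$ and deleting everything else. Let $L_0$ and $L_i$ be the fundamental cocircuits of $d_0$ and of $k_i$ in $N$. Since $A+z\se K$, any cocircuit $L$ of $N$ included in $A+z+d_0$ is finite. By the dual of (\ref{parity}), it is then a finite sum of the $L_i$ with $i\geq0$, in which $L_0$ occurs just when $d_0\in L$.

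Suppose first that $A\cap u_\infty=\emptyset$. Then $d_i\in L_i\se\{k_i,z,d_2,\ldots,d_i\}$ for $i\geq2$. So $A+z$ cospans all the $d_j$ with $j\geq2$, and hence also $d_0$. Take a cocircuit $L$ with $d_0\in L\se A+z+d_0$. Since $L_0$ contains every $d_j$ and the other $L_i$ are finite, $L$ contains $d_j$ for large $j$. This is a contradiction.

Suppose now that $A\se u_\infty$. Then
\[
d_{i+1}\in L_i+L_{i+1}\se\{k_i,k_{i+1},d_2,\ldots,d_{i+1}\}
\]
for $i\geq1$. So $A$ cospans all the $d_j$ with $j\geq2$ and hence, using $L_1$, also $z$. Take a cocircuit $L$ with $z\in L\se A+z$. It is the sum of an odd number of the $L_i$ with $i\geq1$. So again it contains $d_j$ for large $j$, a contradiction.
\end{proof}

\begin{lem}\label{link}
Let one of $K$ and $D$ be a circuit and the other a cocircuit. Then there do not exist pairwise anticomplete finite connected sets $Q_1,Q_2,\ldots$, each meeting $K$, and elements $d_1,d_2,\ldots\in D$ such that $d_n$ is in or adjacent to $Q_n$, but neither in nor adjacent to any $Q_m$ with $m>n$.
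\end{lem}

\begin{proof}
Suppose that they exist. By duality we may assume that $K$ is the circuit. Take a shortest path $\Pi_n$ in $G[Q_n\cup\{d_n\}]$ from $K\cap Q_n$ to $D$. Call its first vertex $k_n$ and rename its last vertex $d_n$; this preserves the hypotheses. These paths are induced and disjoint, and $\Pi_n-d_n\se Q_n$. After discarding finitely many, none of them meets $K\cap D$. The set $I$ of their inner vertices avoids $K\cup D$. Let
\[
P=\bigl(X\sm(K\cup D\cup I)\bigr)\cup(Y\cap I).
\]

Call a cycle \emph{good} if it avoids $X\cap I$ and its elements in $Y$ all lie on the paths. Call a cocycle \emph{good} if it avoids $Y\cap I$ and its elements in $X$ all lie on the paths. Good cycles are included in $K\cup D\cup P$, good cocycles avoid $P$, and the only elements of $D$ which they can have in common are the $d_n$. By Lemma \ref{rank}, we reach a contradiction if we find good cycles $C^i$ and good cocycles $D^j$ for which the parities of $|C^i\cap D^j\cap\{d_1,d_2,\ldots\}|$ form a matrix of infinite rank.

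This task is self-dual, so after passing to a subsequence we may assume that all $d_n$ are in $Y$. Let $D^j=\sum_{x\in\Pi_j\cap X}D_x$. This cocycle is good, contains $d_j$, and contains no $d_i$ with $i<j$.

The cycle $\sum_{y\in\Pi_i\cap Y}C_y$ can meet $X\cap I$ only in vertices $x$ of paths $\Pi_m$ with $m<i$. For each such $x$, add the $C_y$ with $y\in Y$ on the subpath $k_m\Pi_m x$. Their sum meets $X\cap I$ in precisely $x$. The result is a good cycle $C^i$ which contains $d_i$ and no other $d_n$. So the matrix is triangular with ones on the diagonal, as required.
\end{proof}

\section{Chord diagrams}\label{diagrams}

\begin{dfn}
A \emph{diagram} assigns to each element of $E$ two points of a circle $S$, its \emph{marks}, such that all marks are distinct and two elements are adjacent in $G$ exactly when their marks alternate around $S$. We write $L$ for the set of accumulation points of the marks. A \emph{limit chord} is a pair of distinct points which is the limit of the pairs of marks of a sequence of distinct elements. The diagram is \emph{proper} if $L$ contains no mark and there are marks on both sides of every limit chord.
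\end{dfn}

In a proper diagram $L$ is compact and nowhere dense. We say that an element \emph{separates} two points of $S$ if they lie in different open arcs between its marks. An element, or a set of elements, \emph{lies in} an arc if all its marks do. If an element lies in an arc, then each of its neighbours has a mark in that arc.

\begin{lem}\label{exists}
There is a proper diagram.
\end{lem}

\begin{proof}
For finite $F\se E$, Whitney's theorem shows that $M[F]$ is the cycle matroid of a connected plane graph, with spanning tree $X\cap F$. Walk once around this tree, recording each tree edge when passing along it and each other edge when passing one of its ends. As observed in \cite{dF}, this gives a diagram for $G[F]$. Indeed, two tree edges never alternate, two other edges do not by planarity, and $y$ alternates with $x$ exactly when its ends are on different sides of $x$ in the tree.

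By compactness, there is a linear order on $E\times\{0,1\}$ in which precisely the adjacent elements alternate. Assign to its members disjoint open arcs of $S$, in this order, whose lengths sum to the length of $S$. Put each mark in the middle of its arc. These arcs avoid $L$ and have dense union, so any arc between two points of $L$ contains a mark.
\end{proof}

In the next four lemmas we work in a proper diagram.

\begin{lem}\label{limit}
If a sequence of distinct elements converges to a limit chord, then all but finitely many of its terms have a common neighbour. In particular, these terms are either in $X$ and in one circuit, or in $Y$ and in one cocircuit.
\end{lem}

\begin{proof}
As $G$ is connected, some element has one mark on each side of the limit chord. It is adjacent to almost all the terms.
\end{proof}

\begin{lem}\label{alternate}
If two marks of a finite connected set $Q$ alternate with two marks of a finite connected set $Q'$, then $Q\cup Q'$ is connected.
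\end{lem}

\begin{proof}
Otherwise $Q$ and $Q'$ are anticomplete. Being connected, $Q$ lies on one side of each element of $Q'$. So each element of $Q'$ lies in an arc between consecutive marks of $Q$. Since $Q'$ is connected this is always the same arc, a contradiction.
\end{proof}

\begin{dfn}
A point $t\in L$ is \emph{bridged} if in every open arc around $t$ there lies an element with one mark on each side of $t$. A \emph{direction} is either a bridged point $t$, or one of the two sides of an unbridged point $t\in L$. Its \emph{neighbourhoods} are the open arcs around $t$ in the first case, and the open arcs ending at $t$ on the given side in the second. A subset of $E$ \emph{approaches} the direction if it has a mark in every neighbourhood.
\end{dfn}

\begin{lem}\label{key}
No direction is approached by both a circuit and a cocircuit.
\end{lem}

\begin{proof}
Suppose that a circuit $K$ and a cocircuit $D$ approach the same direction at $t$. Call a sequence of distinct elements \emph{long} if one of their marks, the near one, tends to this direction while the other stays outside some fixed neighbourhood. The far marks cannot accumulate at $t$: for a one-sided direction, that would make $t$ bridged. So every long sequence has a subsequence converging to a limit chord, and Lemma \ref{limit} applies to it.

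Let $F$ be $K$ or $D$, and let $U$ be a neighbourhood in which $E$ does not lie. Pick distinct $f_j\in F$ with marks tending to the direction. Follow a path in $G$ from $f_j$ up to the first element $c_j$ that does not lie in $U$, and let $Q_j$ be the possibly empty set of elements before $c_j$. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] For every neighbourhood, all but finitely many $Q_j$ lie in it, and $(c_j)$ is long.
\item[(b)] There is a neighbourhood $U'\se U$ such that every $Q_j$ has a mark outside $U'$. In particular $f_j\in Q_j$.
\end{itemize}
If (b) holds and $t$ is bridged, let $z$ be any element lying in $U'$ with a mark on each side of $t$. By Lemma \ref{alternate}, $Q_j\cup\{z\}$ is then connected for large $j$.

\medskip\noindent
\emph{Case 1: there is no long sequence.} We show that in every small neighbourhood $U$ there lies a finite connected set meeting both $K$ and $D$. Here (b) holds for both $K$ and $D$, and we can use the same $U'$. If $t$ is bridged, we join a set $Q_j$ for $K$ to one for $D$ by means of $z$.

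If $t$ is unbridged, choose a neighbourhood $U''\se U'$ such that each element with a mark in $U''$ lies in $U'$. From (b), take a set $Q$ for $K$ with a mark in $U''$, and then a set $Q'$ for $D$ with a mark closer to $t$ than all marks of $Q$. Then $Q'$ has a mark in $U'\sm U''$. Otherwise it would split into the elements lying in $U''$ and those with no mark in $U'$, and these two parts are nonempty and anticomplete. So $Q\cup Q'$ is connected by Lemma \ref{alternate}.

Now choose such sets one after another, each in a neighbourhood containing no mark of the earlier ones. They contradict Lemma \ref{link}.

\medskip\noindent
\emph{Case 2: there are long sequences in just one of $X$ and $Y$.} By duality, say in $X$. Fix a long sequence $(x_n)$ included in a circuit, and consider (a) and (b) for $F=D$ and a neighbourhood $U$ avoiding the far marks of the $x_n$.

If (a) holds, we may assume that the $c_j$ belong to one circuit. By tameness, $Q_j$ is nonempty for large $j$. Pass to a subsequence in which each $Q_j$ lies in a neighbourhood containing no mark of any earlier $Q_i$ or $c_i$. Then the sets $Q_j$ and the elements $c_j$ contradict Lemma \ref{link}.

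So (b) holds for every such $U$. It follows that in $U$ there lies a finite connected set which meets $D$ and is adjacent to some $x_n$. If $t$ is bridged we take $Q_j\cup\{z\}$, since $z$ is adjacent to almost all $x_n$. Otherwise we take any $x_n$ with its near mark in $U'$, and note that for large $j$ the set $Q_j$ has marks on both sides of $x_n$. Choose such sets and elements successively, each time in a neighbourhood avoiding all marks used so far. Again we contradict Lemma \ref{link}.

\medskip\noindent
\emph{Case 3: there are long sequences $(x_n)$ in $X$ and $(y_n)$ in $Y$.} We may assume that the $x_n$ have a common neighbour $y^*$, and so belong to a circuit, and that the $y_n$ belong to a cocircuit. If $t$ were bridged, some element would be adjacent to almost all $x_n$ and almost all $y_n$, although $G$ is bipartite. So the direction is one-sided. We may assume that the near marks tend to $t$ in the order $x_1,y_1,x_2,y_2,\ldots$, within a neighbourhood avoiding all the far marks.

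If $y_n$ were adjacent to neither $x_n$ nor $x_{n+1}$, it would separate the marks of $x_n$ from those of $x_{n+1}$. It would then be adjacent to $y^*\in Y$, which is impossible. So either $y_n$ is adjacent to $x_n$ and to no $x_m$ with $m>n$, or it is adjacent to $x_{n+1}$ and to no $x_m$ with $m\leq n$. If the first happens infinitely often, the corresponding sets $\{x_n\}$ and elements $y_n$ contradict Lemma \ref{link}. Otherwise the sets $\{y_n\}$ and the elements $x_{n+1}$ do.
\end{proof}

A circuit and a cocircuit may still approach an unbridged point from opposite sides. We call such a point \emph{mixed}.

\begin{lem}\label{mixed}
There are only countably many mixed points.
\end{lem}

\begin{proof}
Suppose not. Then there are an open arc $I$ and an uncountable set $T\se I$ of mixed points such that no element lying in $I$ has marks on both sides of a point of $T$. Let $H_X$ be the set of marks in $I$ of elements of $X$ whose other mark is outside $I$, and define $H_Y$ similarly.

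Given two points of $T$, there are marks both between them and not between them. As $G$ is connected, some element has exactly one mark between them, and this mark is in $H_X\cup H_Y$. So every non-isolated point of $T$ is an accumulation point of $H_X$ or of $H_Y$. A subset of $S$ has only countably many isolated points and only countably many one-sided accumulation points. Hence one of $H_X$ and $H_Y$, say $H_X$, accumulates at some $t\in T$ from both sides. By Lemma \ref{limit}, both sides of $t$ are approached by circuits. Since $t$ is mixed, this contradicts Lemma \ref{key}.
\end{proof}

Let $\Psi$ be the set of points at which the marks of some circuit accumulate, and let $\Psi^*$ be the corresponding set for cocircuits. An \emph{$X$-class} is a class of the equivalence relation `not separated by any element of $X$' on the points of $S$ that are not marks of $X$. It is \emph{large} if it has infinitely many points in $L$. We define $Y$-classes similarly.

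\begin{lem}\label{spread}
There is a proper diagram in which
\begin{enumerate}
\item $\Psi\cap\Psi^*=\emptyset$, and
\item for every large $X$-class or $Y$-class $V$, each unbridged point of $V\cap L$ is in the closure of $V\sm L$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any proper diagram. The convex hulls of the large $X$-classes, in a disc bounded by $S$, are disjoint and have nonempty interiors. So there are only countably many large $X$-classes, and likewise for $Y$. Let $\Omega$ consist of all mixed points together with, for each large class, a countable dense subset of its set of unbridged points. By Lemma \ref{mixed}, $\Omega$ is countable. Form a new circle by blowing up each point of $\Omega$ to a closed interval.

The marks form a diagram on the new circle, and none of them is an accumulation point. The ends of an inserted interval do not form a limit chord, since the points of $\Omega$ are unbridged. So the new diagram is proper. Each end of an inserted interval is approached from one side only, so Lemma \ref{key} gives (1). Every new large class is the preimage of an old one, and its unbridged points are ends or limits of intervals inserted into it. This gives (2).
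\end{proof}

\section{Collapsing the chords}\label{collapse}

Fix a diagram as in Lemma \ref{spread}. Let $\Sigma$ be the sphere obtained by gluing two closed round discs, the \emph{inner} and the \emph{outer} one, along $S$. We draw each $x\in X$ as the straight chord between its marks in the inner disc, and each $y\in Y$ in the same way in the outer disc. All these chords are disjoint. We would like to shrink each of them to a point. To get a sphere in which circuits become curves, we must shrink somewhat more.

\begin{dfn}
An \emph{inner cut} is a straight segment of the inner disc which joins two points of $S\sm L$ that are not separated by any element of $X$. Two points of $L$ are \emph{inner equivalent} if no inner cut separates them. An \emph{inner core} is the convex hull, in the inner disc, of an equivalence class with at least two points. \emph{Outer cores} are defined in the same way from $Y$ and the outer disc.
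\end{dfn}

Inner equivalence is a closed relation. The inner cores are compact and disjoint. They avoid the chords of $X$, since those are inner cuts. If elements of $X$ converge to a limit chord, then its two points are inner equivalent.

A core may contain points which belong to no limit chord. The next lemma shows that these too are claimed by circuits.

\begin{lem}\label{core}
Inner cores meet $S$ only in $\Psi$, and outer cores meet $S$ only in $\Psi^*$.
\end{lem}

\begin{proof}
By duality it suffices to consider a point $t\in S$ of an inner core. By Lemma \ref{limit} we may assume that $t$ belongs to no limit chord arising from elements of $X$.

For $x\in X$, let $[x]$ be the open arc between the marks of $x$ that avoids $t$. Any two such arcs are nested or have disjoint closures. Let $V=S\sm\bigcup_{x\in X}[x]$. This closed set consists of the $X$-class of $t$ and possibly some marks of $X$, and it has at least two points. Each component of $S\sm V$ is either some $[x]$ or the union of a strictly increasing sequence of such arcs. In the latter case its ends form a limit chord. So $t$ is not an end of a component, and $V$ accumulates at $t$ from both sides.

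Any two points of $V\sm L$ are joined by an inner cut. Since $t$ is in a core, $V\sm L$ cannot accumulate at $t$ from both sides. Hence there is an arc $[s,t]$ with $s\in V$ and $V\cap[s,t]\se L$. We think of it as running from left to right. By Lemma \ref{spread}(2), all points of $V\cap(s,t)$ are bridged. The short elements witnessing this separate those points from $t$, so they are in $Y$.

Call the components of $(s,t)\sm V$ \emph{bays}. As $L$ is nowhere dense, there are bays $\beta_0,\beta_1,\ldots$ tending to $t$ from left to right, where the left end of $\beta_0$ is not $s$. Any finite subset of a bay is included in some $[x]$ whose closure is in that bay. Pick $y^*\in Y$ with one mark in $\beta_0$ and the other between $s$ and $\beta_0$.

A \emph{sweep to $\beta_j$} is a finite sequence $y_1,\ldots,y_m$ in $Y$ with the following properties. The left mark of $y_1$ is in $\beta_0$, the right mark of $y_m$ is in $\beta_j$, the right mark of $y_l$ shares a bay with the left mark of $y_{l+1}$, and these $m+1$ bays are distinct and in order from left to right. For $j\geq1$ there are sweeps to $\beta_j$ with all marks arbitrarily close to $V$. Indeed, cover the compact part of $V$ between $\beta_0$ and $\beta_j$ by finitely many short open arcs, each meeting that part and bounded by the marks of an element of $Y$. These arcs are nested or disjoint, and the maximal ones give a sweep.

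So we can recursively choose sweeps $F_1,F_2,\ldots$, with $F_{2j-1}$ and $F_{2j}$ both going to $\beta_j$, and elements $x_{i,\beta}\in X$ for all bays $\beta$ containing a mark of $F_1\cup\dots\cup F_i$, such that:
\begin{itemize}
\item the closure of $[x_{i,\beta}]$ is included in $\beta$;
\item $[x_{i,\beta}]$ contains all marks of $y^*,F_1,\ldots,F_i$ that are in $\beta$;
\item $[x_{i,\beta}]$ contains no mark of any later sweep.
\end{itemize}
Let $O_j$ be the sum of the $C_y$ with $y\in F_{2j-1}\cup F_{2j}$, and let $k_j=x_{2j-1,\beta_0}$. By (\ref{parity}), we have $x_{i,\beta}\in O_j$ exactly when $i=2j-1$ and $\beta\in\{\beta_0,\beta_j\}$. Likewise $x_{i,\beta}\in C_{y^*}$ exactly when $\beta=\beta_0$. Put
\[
T=\Bigl(C_{y^*}\cup\bigcup_jO_j\Bigr)\sm\{k_1,k_2,\ldots\}.
\]
Each $k_j$ is spanned by $O_j-k_j\se T-y^*$. So $T-y^*$ spans $y^*$, and there is a circuit $K$ with $y^*\in K\se T$.

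For $\beta\neq\beta_0$ we have $x_{i,\beta}\notin K$, unless $i=2j-1$ and $\beta=\beta_j$ for some $j$. With these exceptions, (\ref{parity}) shows that $K\cap(F_1\cup\dots\cup F_i)$ has an even number of marks in $\beta$. Taking differences, we see that consecutive elements of a sweep are both in $K$ or both outside it. The same holds for the last elements of $F_{2j-1}$ and $F_{2j}$. So for each $j$ the circuit $K$ includes all or none of $F_{2j-1}\cup F_{2j}$.

If it included none, then $K\cap Y$ would have an odd number of marks in $[k_j]$: one from $y^*$ and an even number from the earlier sweeps. This is impossible as $k_j\notin K$. So $K$ includes every sweep, and its marks accumulate at $t$.
\end{proof}

By Lemmas \ref{spread} and \ref{core}, the chords, inner cores and outer cores are pairwise disjoint. Let $\pi$ be the quotient map on $\Sigma$ which collapses each of them to a point. We identify each $e\in E$ with the image of its chord. Let $R$ be the image of the set consisting of $\Psi$ and all points of the open inner disc on no chord. Define $B$ in the same way from $\Psi^*$ and the outer disc.

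\begin{lem}\label{ispainting}
The space $\pi(\Sigma)$ is a sphere and $(R,B,E)$ is a painting of it.
\end{lem}

\begin{proof}
Each fibre of $\pi$ is a compact convex subset of one of the discs, so it is connected and has connected complement. A convergent sequence of distinct chords of $X$, or of distinct inner cores, tends to a point or to a subset of an inner core. The same holds in the outer disc. So the equivalence relation is closed and (T1) applies. The sets $R$, $B$ and $E$ are disjoint by Lemmas \ref{spread} and \ref{core}.

Given $x\in X$, choose disjoint closed arcs $I$ and $I'$ around its marks which avoid $L$ and all other marks. Consider the interior of the union of the inner convex hull of $I\cup I'$ with the outer convex hulls of $I$ and of $I'$. This is an open disc meeting no core and no other chord. In it, $S$ and the chord $x$ form a letter H. Collapsing the crossbar gives the required neighbourhood of $x$. The argument for $y\in Y$ is symmetric.
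\end{proof}

\section{Circuits are curves}\label{curves}

\begin{lem}\label{curve}
For every circuit $K$ and every $e\in K$ there is a simple closed curve in $R\cup K$ that separates the blue quadrants at $e$.
\end{lem}

\begin{proof}
Let $W\se S$ be the closure of the set of marks of $K\cap Y$. It consists of these marks and points of $\Psi$. For each $\delta>0$, only finitely many chords of $K\cap Y$ are longer than $\delta$. Otherwise Lemma \ref{limit} would put infinitely many of them into a cocircuit, contradicting tameness.

Call two points of $W$ equivalent if no element of $X\sm K$ separates them. This is a closed relation. We call the convex hulls of its classes in the inner disc \emph{pieces}. Let $A$ be the union of all pieces and all chords of $K\cap Y$. Then $A$ is compact, $\pi(A)\se R\cup K$, and $\pi(A)$ is the union of the images of the pieces. By (T2) it suffices to prove the following two claims.

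\medskip\noindent
\emph{Claim 1: $\pi(A)$ separates the blue quadrants at $e$.}

Fix a point $p_0$ of the outer disc outside $A$. For $p\notin A$ in the closed outer disc, let $g(p)$ be the parity of the number of chords of $K\cap Y$ separating $p$ from $p_0$. This number is finite and $g$ is locally constant. The two blue quadrants at $e$ receive different values of $g$. This is clear if $e\in Y$, and follows from (\ref{parity}) if $e\in X$.

Suppose that the claim fails. By (T1), some path in the open set $\Sigma\sm A$ then joins two points with different values of $g$. So some subpath in the inner disc joins points $s,s'\in S$ with $g(s)\neq g(s')$. These points split $W$ into compact sets $W_1$ and $W_2$, and an odd number of chords of $K\cap Y$ join $W_1$ to $W_2$.

The subpath avoids all pieces, so each point of $W_1$ is separated from each point of $W_2$ by an element of $X\sm K$. By compactness, finitely many elements suffice for this. Their chords cut the inner disc into regions, none of which meets both $W_1$ and $W_2$. An element of $Y$ has exactly one mark in a given region if and only if it is adjacent to an odd number of the chords bounding that region. By (\ref{parity}), an even number of elements of $K\cap Y$ do so. Summing over the regions that meet $W_1$, we find that an even number of chords of $K\cap Y$ join $W_1$ to $W_2$, a contradiction.

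\medskip\noindent
\emph{Claim 2: the components of $\pi(A)$ are Peano continua.}

We apply Lemma \ref{peano} to the images of the pieces, with $T=\pi(W)$. These images are Peano continua meeting $T$.

The images of the marks are isolated in $T$. The other points of $W$ are in $\Psi$, and so in no outer core. If two of them have different images, then an inner cut separates them. This cut splits $W\cap L$ into two compact sets with disjoint images. So $T$ is totally disconnected.

Suppose that infinitely many pieces have images of diameter at least $\delta>0$. Some sequence of their classes converges in the Hausdorff metric to a set $W_\infty$, which is included in $L$ because the classes are disjoint. An inner cut separating two points of $W_\infty$ would meet two different pieces. It would therefore cross the chord of $X\sm K$ between them, which is impossible. So the convex hull of $W_\infty$ is a point or lies in an inner core. Hence the diameters of the images of these pieces tend to $0$, a contradiction.
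\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every painting has countably many edges, so one implication is Lemma \ref{easy}. For the other, suppose first that $M$ is connected, and take the painting of Lemma \ref{ispainting}.

Let $K$ be a circuit, let $e\in K$, and let $J$ be a curve as in Lemma \ref{curve}. For $f\in K-e$, pick a cocircuit $D$ with $K\cap D=\{e,f\}$. By the dual of Lemma \ref{curve}, some simple closed curve $J'\se B\cup D$ passes through $e$ from one blue quadrant to the other. So $J'$ changes sides of $J$ at $e$. As $J\cap J'\se\{e,f\}$, it must change back at $f$. Thus $J$ separates the blue quadrants at $f$ as well. This shows that $J$ is a red curve with edge set $K$. Dually, every cocircuit is the edge set of a blue curve.

By Lemma \ref{hex}, the edge set of any red curve now meets every cocircuit evenly, so it is a union of circuits. Hence the minimal nonempty edge sets of red curves are precisely the circuits. The same holds for blue curves and cocircuits, so the painting represents $M$.

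If $M$ is not connected, represent each of its countably many components in this way. Each of these paintings leaves some point unpainted, and removing that point gives an open disc. Place these discs disjointly in one sphere and leave the rest unpainted. Every red or blue curve then lies in one of the discs, so the resulting painting represents $M$.
\end{proof}

For connected $M$, the map $\pi$ depends only on the diagram, and $R$ only on the diagram and $\Psi$. This gives the normal form described in the introduction.

\begin{proof}[Proof of Corollary \ref{kur}]
The equivalence of (2) and (3) follows by applying Tutte's excluded minor theorem for graphic matroids \cite{Oxley} to the finite minors of $M$ and $M^*$. That (1) implies (2) is Lemma \ref{easy}. If (2) holds, then all circuits and cocircuits are countable by Theorem \ref{countable}. So any fundamental graph is connected and has countable degrees. Hence $M$ is countable, and Theorem \ref{main} gives (1).
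\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{problems} N.~Bowler, \emph{Open problems about infinite matroids -- day III}, \url{https://www.math.uni-hamburg.de/home/bowler/OP3.pdf}.
\bibitem{excluded} N.~Bowler and J.~Carmesin, An excluded minors method for infinite matroids, arXiv:1212.3939.
\bibitem{det} N.~Bowler and J.~Carmesin, Infinite matroids and determinacy of games, arXiv:1301.5980.
\bibitem{trees} N.~Bowler and J.~Carmesin, Infinite trees of matroids, arXiv:1409.6627.
\bibitem{ubiquity} N.~Bowler and J.~Carmesin, The ubiquity of Psi-matroids, arXiv:1304.6973.
\bibitem{BCC} N.~Bowler, J.~Carmesin and R.~Christian, Infinite graphic matroids, \emph{Combinatorica} 38 (2018); arXiv:1309.3735.
\bibitem{BD} H.~Bruhn and R.~Diestel, Duality in infinite graphs, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{axioms} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, Axioms for infinite matroids, \emph{Adv. Math.} 239 (2013).
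\bibitem{CRR} R.~Christian, R.~B.~Richter and B.~Rooney, The planarity theorems of MacLane and Whitney for graph-like continua, \emph{Electron. J. Combin.} 17 (2010).
\bibitem{DP} R.~Diestel and J.~Pott, Dual trees must share their ends, \emph{J. Combin. Theory Ser. B} 123 (2017).
\bibitem{dF} H.~de~Fraysseix, A characterization of circle graphs, \emph{European J. Combin.} 5 (1984).
\bibitem{Kuratowski} K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, 1968.
\bibitem{Milnor} J.~Milnor, Pasting together Julia sets: a worked out example of mating, \emph{Experiment. Math.} 13 (2004).
\bibitem{Moore} R.~L.~Moore, Concerning upper semi-continuous collections of continua, \emph{Trans. Amer. Math. Soc.} 27 (1925).
\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, 2nd edition, Oxford University Press, 2011.
\bibitem{Whitney} H.~Whitney, Non-separable and planar graphs, \emph{Trans. Amer. Math. Soc.} 34 (1932).
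\bibitem{Whyburn} G.~T.~Whyburn, \emph{Analytic Topology}, American Mathematical Society, 1942.
\end{thebibliography}

\end{document}
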